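\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand\Pb{\mathbb{P}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Gc{\mathcal{G}}
\newcommand\Oc{\mathcal{O}}
\newcommand\comp{\mathrm{c}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\eps{\varepsilon}
\newcommand\alstar{\alpha^{\star}}
\newcommand\kappastar{\kappa^{\star}}
\newcommand\kind{k^\mathrm{ind}}
\newcommand\sm{\setminus}

\title[Star decompositions via swapping]{Star decompositions of random regular graphs\\via swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
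For $k>d/2$, the edges of a $d$-regular graph can be split into stars of $k$ edges only if the graph has an independent set of density $1-d/(2k)$. Harangi proved that this is essentially the only obstruction in random regular graphs of large degree. His proof combines entropy calculations with the theorem of Ding, Sly, and Sun on the exact value of the independence ratio.

We give a short proof that uses neither. It rests on the fact that a maximum independent set, chosen by a fixed tie-breaking rule, does not change when vertices outside it are deleted. The argument works for every $d \geq 3000$, and it reduces the margin $(\log d)^3/d$ in Harangi's theorem to one that is exponentially small in $d$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}

Fix $d \geq 3$, and choose $\Gc_{N,d}$ uniformly from the simple $d$-regular graphs with vertex set $[N]=\{1,\ldots,N\}$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $N \to \infty$ with $Nd$ even. A \emph{$k$-star} consists of $k$ edges sharing a vertex, its \emph{center}, and a \emph{$k$-star decomposition} is a family of $k$-stars that uses each edge of the graph exactly once. The problem is to decide for which $k$ the graph $\Gc_{N,d}$ a.a.s.~has such a decomposition when $2k$ divides $Nd$. We consider $k>d/2$; for smaller $k$ see \cite{DGILP,harangi_orient}.

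Delcourt, Greenhill, Isaev, Lidick\'y, and Postle \cite{DGILP} noted the following obstruction. If $k>d/2$, then the $Nd/(2k)$ stars of a decomposition have distinct centers, and every edge contains a center. The other vertices therefore form an independent set of size $\al_{d,k}N$, where
\[ \al_{d,k} := 1-\frac{d}{2k} . \]
The independence ratio of $\Gc_{N,d}$ has a limit $\alstar_d$ in probability \cite{BGT}. In the notation of \cite{harangi}, put
\[ \kappastar_d := \frac{d}{2(1-\alstar_d)}
\quad \text{and} \quad
\kind_d := \lfloor \kappastar_d \rfloor . \]
For $k>\kind_d$ we have $\al_{d,k}>\alstar_d$, so a.a.s.~there is no $k$-star decomposition. It was conjectured in \cite{DGILP} that, roughly speaking, decompositions exist all the way up to this point, which is $d/2+(1+o(1))\log d$ as $d \to \infty$.

The case $(d,k)=(4,3)$ is due to Delcourt and Postle \cite{DP}, and the range $d/2<k \leq d/2+\frac16 \log d$ was settled in \cite{DGILP}. Both papers use small subgraph conditioning. Harangi \cite[Theorem 1.2]{harangi} then reached $\kind_d-1$ for all sufficiently large $d$, and $\kind_d$ for the large degrees satisfying condition \eqref{eq:frac} below. Later Gerencs\'er and Harangi \cite{GH} treated some specific pairs $(d,k)$ by combining his method with a second moment argument.

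The purpose of this paper is to give a simpler proof of Harangi's theorem. We obtain it in the following stronger form.

\begin{theorem} \label{thm:main}
Let $d \geq 3000$ and let $k>d/2$ be an integer with
\begin{equation} \label{eq:range}
k \leq \kappastar_d - d^2 e^{-d/160} .
\end{equation}
Then $\Gc_{N,d}$ a.a.s.~contains edge-disjoint $k$-stars that leave at most $k-1$ edges uncovered. In particular, it a.a.s.~has a $k$-star decomposition as $N \to \infty$ with $2k \mid Nd$.

Inequality \eqref{eq:range} holds for every $k \leq \kind_d-1$. It also holds for $k=\kind_d$ if the fractional part of $\kappastar_d$ satisfies
\begin{equation} \label{eq:frac}
\{\kappastar_d\} > \frac{(\log d)^3}{d} ,
\end{equation}
and the degrees with property \eqref{eq:frac} form a set of asymptotic density $1$.
\end{theorem}

Thus, for $d \geq 3000$ and $k>d/2$, the only case left undecided is $k=\kind_d$ with $\{\kappastar_d\}<d^2e^{-d/160}$.

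\subsection*{Proof outline}
We keep the overall plan of \cite{harangi}. An independent set is called thin if no vertex has many neighbors in it. In a good expander, any thin independent set of size at least $\al_{d,k}N$ yields the required stars. To get such a set, one takes a very large independent set $A$ and deletes neighbors of the \emph{heavy} vertices, that is, of the vertices with too many neighbors in $A$. The difficulty is to show that heavy vertices are rare.

In \cite{harangi} this is done by an entropy calculation that takes a union bound over all independent sets of nearly maximum size. For this to succeed, the expected number of such sets must not be too large. Accordingly, that proof uses the fact that $\alstar_d$ lies within $(\log d)^2/d^2$ of its first moment upper bound, which comes from the deep work of Ding, Sly, and Sun \cite{DSS}.

We take no union bound over independent sets. Let $A$ be the maximum independent set selected by a fixed tie-breaking rule, and let $B,C$ be disjoint vertex sets of the same size. If both avoid $A$, then $A$ can be recovered from the graph with $B \cup C$ deleted. That graph is unchanged when half-edges of $B$ are swapped with half-edges of $C$, so $B$ is very unlikely to send many more edges to $A$ than $C$ does. Most vertices send few edges to $A$, and a union bound over $B$ and $C$ shows that the density of heavy vertices is exponentially small in $d$. All we need to know about the size of $A$ is that $|A| \leq N/100$.

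The two devices in this argument are familiar elsewhere. Random swapping is the symmetrization used by Vapnik and Chervonenkis \cite{VC}. The stability of an optimum under the deletion of irrelevant elements underlies leave-one-out arguments such as the sampling lemma of G\"artner and Welzl \cite{GW}. The results on random regular graphs that we quote are all used in \cite{harangi} as well.

\subsection*{Notations}
Let $G$ be a graph or multigraph and let $U \subseteq V(G)$. We write $U^\comp$ for $V(G) \sm U$ and $G-U$ for the subgraph induced on $U^\comp$. The \emph{density} of $U$ is $|U|/|V(G)|$. The number of edges with both ends in $U$ (loops included) is $e[U]$, and $U$ is \emph{independent} if $e[U]=0$. The number of edges joining disjoint sets $U$ and $W$ is $e[U,W]$. Logarithms are natural.

\subsection*{Organization of the paper}
Section~\ref{sec:stars} turns thin independent sets into stars, and Section~\ref{sec:facts} collects standard facts. The new argument is in Section~\ref{sec:thin}, where thin independent sets are constructed. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

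%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From thin independent sets to stars} \label{sec:stars}

This section is deterministic. The notion of thinness and the lemma below are Harangi's \cite[Section 2]{harangi}, specialized to the constants we need. He derives the lemma from an orientation theorem of Frank and Gy\'arf\'as \cite{FG}. We use the same two-case count, but with Hall's theorem, which treats divisible and non-divisible edge counts together.

\begin{definition}
An independent set $A$ of a $d$-regular graph is \emph{thin} if no vertex of the graph has more than $d/5$ neighbors in $A$.
\end{definition}

\begin{lemma} \label{lem:stars}
Let $G$ be a simple $d$-regular graph on $N$ vertices, and let $k$ be an integer with $d/2<k \leq 7d/10$. Assume that
\begin{enumerate}[(i)]
\item $G$ has a thin independent set $A$ of density at least $\al_{d,k}$;
\item $e[U] \leq \frac{3}{10}d|U|$ for every vertex set $U$ with $|U| \leq N/2$.
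\end{enumerate}
Then $G$ contains $s := \lfloor Nd/(2k) \rfloor$ edge-disjoint $k$-stars.
\end{lemma}

\begin{proof}
By (i) we have $|A^\comp| \leq s \leq N$. Subsets of thin sets are thin, so we may shrink $A$ until $|A^\comp|=s$. We want to give each vertex of $A^\comp$ exactly $k$ of its incident edges, using no edge twice. By Hall's theorem, applied to $k$ copies of each vertex of $A^\comp$, it suffices that every $U \subseteq A^\comp$ meets at least $k|U|$ edges.

If $|U| \leq N/2$, then $U$ meets $d|U|-e[U] \geq \frac{7}{10}d|U| \geq k|U|$ edges.

If $|U|>N/2$, then (ii) applies to $W := A^\comp \sm U$. Since $A$ is independent and thin, the number of edges that miss $U$ is
\[ e[W]+e[W,A] \leq \frac{3d}{10}|W|+\frac{d}{5}|W| \leq k|W| . \]
The graph has at least $ks=k|U|+k|W|$ edges, so at least $k|U|$ of them meet $U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Independent sets and random pairings} \label{sec:facts}

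\subsection{The independence ratio}
Bayati, Gamarnik, and Tetali \cite{BGT} proved that, for each $d \geq 3$, the largest density of an independent set in $\Gc_{N,d}$ converges in probability to a constant. This is the definition of $\alstar_d$. The first moment bound of Bollob\'as \cite{bollobas_ind} gives $\alstar_d \leq 2(\log d)/d$, and hence
\begin{equation} \label{eq:small}
\alstar_d < \frac{1}{100} \quad \text{for } d \geq 3000 .
\end{equation}
For the claim about asymptotic density, and for nothing else in the proof, we use the formula of Frieze and {\L}uczak \cite{FL}:
\begin{equation} \label{eq:FL}
\alstar_d = \frac{2}{d}\big( \log d - \log\log d + 1 - \log 2 + o(1) \big)
\quad \text{as } d \to \infty .
\end{equation}

\subsection{Random pairings and random signs}
Attach $d$ half-edges to each vertex of $[N]$. A \emph{pairing} is a partition of the $Nd$ half-edges into pairs. Reading the pairs of a uniformly random pairing as edges gives a random $d$-regular multigraph $\Gb_{N,d}$, the \emph{configuration model}. For fixed $d$, the probability that $\Gb_{N,d}$ is simple has a positive limit, and conditionally on this event $\Gb_{N,d}$ is distributed as $\Gc_{N,d}$; see \cite[Section 2]{wormald}. Thus whatever holds a.a.s.~for $\Gb_{N,d}$ holds a.a.s.~for $\Gc_{N,d}$.

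We also use Hoeffding's inequality \cite{hoeffding}. If $x_1,\ldots,x_n \in [-1,1]$ are fixed and $\sigma_1,\ldots,\sigma_n \in \{-1,1\}$ are independent uniform signs, then
\begin{equation} \label{eq:hoeffding}
\Pb\bigg( \sum_{i=1}^n \sigma_i x_i \geq tn \bigg) \leq e^{-t^2n/2}
\quad \text{for all } t>0 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thin independent sets via swapping} \label{sec:thin}

We now show that requiring thinness lowers the independence ratio by at most an exponentially small amount.

\begin{lemma} \label{lem:thin}
Let $d \geq 3000$ and $\be := e^{-d/160}$.
\begin{enumerate}[(a)]
\item A.a.s.~$\Gc_{N,d}$ has a maximum independent set $A$ such that fewer than $\be N$ vertices have more than $d/5$ neighbors in $A$.
\item For each fixed $\al<\alstar_d-d\be$, a.a.s.~$\Gc_{N,d}$ has a thin independent set of density at least $\al$.
\end{enumerate}
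\end{lemma}

The set $A$ is chosen by the following rule.

\begin{definition}
Fix a list of all subsets of $[N]$ in which larger sets precede smaller ones. For a multigraph $G$ with $V(G) \subseteq [N]$, let $I(G)$ be the first set on the list that is an independent set of $G$. In particular, $I(G)$ is a maximum independent set.
\end{definition}

\begin{observation} \label{obs:stable}
If $S \subseteq V(G)$ is disjoint from $I(G)$, then $I(G-S)=I(G)$. Indeed, $I(G)$ is an independent set of $G-S$, and an earlier independent set of $G-S$ would also be an earlier independent set of $G$.
\end{observation}

\begin{lemma} \label{lem:swap}
Fix disjoint sets $B,C \subseteq [N]$, each of size $m \geq 1$, and let $J := I\big(\Gb_{N,d}-(B \cup C)\big)$. Then, with edges counted in $\Gb_{N,d}$,
\[ \Pb\Big( e[B,J]-e[C,J] \geq \frac{dm}{6} \Big) \leq e^{-dm/72} . \]
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_{dm}$ be the half-edges at $B$, and $c_1,\ldots,c_{dm}$ those at $C$. Take a uniform pairing $P$ and, independently of it, independent uniform signs $\sigma_1,\ldots,\sigma_{dm}$. Form a pairing $P'$ from $P$ by swapping the names of $b_i$ and $c_i$ whenever $\sigma_i=-1$. For each choice of the signs this operation is a bijection on the set of pairings. Hence $P'$ is uniform too, and we may bound the probability for $P'$.

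The pairs that involve no half-edge at $B \cup C$ are the same in $P$ and $P'$, so the two pairings give the same set $J$. For a half-edge $h$, let $\chi(h)=1$ if $P$ pairs $h$ with a half-edge at $J$, and let $\chi(h)=0$ otherwise. The swaps fix every half-edge at $J$. Therefore, in the multigraph of $P'$,
\[ e[B,J]-e[C,J] = \sum_{i=1}^{dm} \sigma_i \big( \chi(b_i)-\chi(c_i) \big) . \]
The coefficients $\chi(b_i)-\chi(c_i) \in \{-1,0,1\}$ depend only on $P$. Condition on $P$ and apply \eqref{eq:hoeffding} with $n=dm$ and $t=1/6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $m := \lceil \be N \rceil$. The probability that the event in Lemma~\ref{lem:swap} occurs for at least one pair $(B,C)$ is at most
\[ \binom{N}{m}^2 e^{-dm/72}
\leq \Big( \frac{e}{\be} \Big)^{2m} e^{-dm/72}
= e^{(2-d/720)m} \leq e^{-2m} , \]
which tends to $0$ as $N \to \infty$. So a.a.s.~none of these events occurs in $\Gb_{N,d}$, and the same follows for $\Gc_{N,d}$. Put $A := I(\Gc_{N,d})$. When $B$ and $C$ avoid $A$, Observation~\ref{obs:stable} gives $J=A$. Hence a.a.s.
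\begin{equation} \label{eq:balanced}
e[B,A]-e[C,A] < \frac{dm}{6}
\quad \text{for all disjoint } B,C \subseteq A^\comp \text{ of size } m .
\end{equation}
By \eqref{eq:small}, a.a.s.~we also have $|A| \leq N/100$. Assume that both statements hold.

Call a vertex of $A^\comp$ \emph{heavy} if it has more than $d/5$ neighbors in $A$, and \emph{light} if it has at most $d/30$. Only $d|A|$ edges leave $A$, so at most $30|A|$ vertices of $A^\comp$ are not light. For large $N$ this leaves at least $N-31|A| \geq N/2 \geq m$ light vertices; let $C$ consist of $m$ of them. If there were a set $B$ of $m$ heavy vertices, we would have
\[ e[B,A]-e[C,A] > \frac{dm}{5}-\frac{dm}{30} = \frac{dm}{6} , \]
contrary to \eqref{eq:balanced}. So there are at most $m-1<\be N$ heavy vertices, which proves (a).

For (b), delete from $A$ all neighbors of heavy vertices. What remains is thin and has density at least $|A|/N-d\be$. Since $|A|/N \to \alstar_d$ in probability, this is a.a.s.~at least $\al$.
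\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem} \label{sec:proof}

As in \cite{harangi}, condition (ii) of Lemma~\ref{lem:stars} comes from the classical edge expansion bound for random regular graphs.

\begin{proposition} \label{prop:expansion}
Let $d \geq 70$. A.a.s.~every set $U$ of at most $N/2$ vertices of $\Gc_{N,d}$ satisfies $e[U] \leq \frac{3}{10}d|U|$.
\end{proposition}

\begin{proof}
Bollob\'as \cite[Theorem 1]{bollobas_iso} proved that if $0<\eta<1$ and
\[ (1-\eta)^{1-\eta}(1+\eta)^{1+\eta} > 2^{4/d} , \]
then a.a.s.~$e[U,U^\comp] \geq (1-\eta)d|U|/2$ for all $U$ with $|U| \leq N/2$. For $\eta=1/5$ the left-hand side exceeds $e^{1/25}$, so the hypothesis holds when $d \geq 70$. Then $2e[U]=d|U|-e[U,U^\comp] \leq \frac35 d|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\be=e^{-d/160}$. By \eqref{eq:range} and \eqref{eq:small} we have $k<\kappastar_d<7d/10$, and so $2k\kappastar_d<d^2$. Using \eqref{eq:range} again,
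\[ \alstar_d-\al_{d,k}
= \frac{d}{2k}-\frac{d}{2\kappastar_d}
= \frac{d(\kappastar_d-k)}{2k\kappastar_d}
> \frac{\kappastar_d-k}{d} \geq d\be . \]
Lemma~\ref{lem:thin}(b) and Proposition~\ref{prop:expansion} now show that $\Gc_{N,d}$ a.a.s.~satisfies both conditions of Lemma~\ref{lem:stars}. We obtain $\lfloor Nd/(2k) \rfloor$ edge-disjoint $k$-stars. They miss at most $k-1$ edges, and none if $2k \mid Nd$.

The function $x^3e^{-x/160}$ is decreasing for $x \geq 480$ and is below $200$ at $x=3000$. Also $\log 3000>8$. Hence, for $d \geq 3000$,
\[ d^2e^{-d/160} < \frac{200}{d} < \min\bigg( 1, \frac{(\log d)^3}{d} \bigg) . \]
So \eqref{eq:range} holds for $k \leq \kind_d-1$, and under \eqref{eq:frac} it holds for $k=\kind_d$.

It remains to count the degrees violating \eqref{eq:frac}; here we follow the idea of \cite{harangi}. Let $f(x) := 2(\log x-\log\log x+1-\log 2)$. By \eqref{eq:FL},
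\[ 2\kappastar_d = d+d\alstar_d+\Oc\big(d(\alstar_d)^2\big) = d+f(d)+o(1) . \]
Fix $0<\eps<1/2$ and let $D$ be large. If $d \in [D,2D]$ violates \eqref{eq:frac}, then $f(d)$ is within $\eps$ of the integer $2\kind_d-d$. On $[D,2D]$ we have
\[ \frac{1}{2D} \leq f'(x) = \frac{2}{x}\Big( 1-\frac{1}{\log x} \Big) \leq \frac{2}{D} . \]
By the upper bound, $f$ comes within $\eps$ of at most three integers on this interval. By the lower bound, each of these integers accounts for at most $4\eps D+1$ values of $d$. As $\eps$ was arbitrary, only $o(D)$ degrees in $[D,2D]$ violate \eqref{eq:frac}. Summing over dyadic intervals shows that such degrees have asymptotic density $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT}
M.~Bayati, D.~Gamarnik, and P.~Tetali.
Combinatorial approach to the interpolation method and scaling limits in sparse random graphs.
\emph{Ann. Probab.}, 41:4080--4115, 2013.

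\bibitem{bollobas_ind}
B.~Bollob\'as.
The independence ratio of regular graphs.
\emph{Proc. Amer. Math. Soc.}, 83:433--436, 1981.

\bibitem{bollobas_iso}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
\emph{European J. Combin.}, 9:241--244, 1988.

\bibitem{DGILP}
M.~Delcourt, C.~Greenhill, M.~Isaev, B.~Lidick\'y, and L.~Postle.
Decomposing random regular graphs into stars.
arXiv:2308.16037.

\bibitem{DP}
M.~Delcourt and L.~Postle.
Random 4-regular graphs have 3-star decompositions asymptotically almost surely.
\emph{European J. Combin.}, 72:97--111, 2018.

\bibitem{DSS}
J.~Ding, A.~Sly, and N.~Sun.
Maximum independent sets on random regular graphs.
\emph{Acta Math.}, 217:263--340, 2016.

\bibitem{FG}
A.~Frank and A.~Gy\'arf\'as.
How to orient the edges of a graph?
In \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, pages 353--364. North-Holland, 1978.

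\bibitem{FL}
A.~M. Frieze and T.~{\L}uczak.
On the independence and chromatic numbers of random regular graphs.
\emph{J. Combin. Theory Ser. B}, 54:123--132, 1992.

\bibitem{GW}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: analysis and applications in geometric optimization.
\emph{Discrete Comput. Geom.}, 25:569--590, 2001.

\bibitem{GH}
B.~Gerencs\'er and V.~Harangi.
Boosted second moment method in random regular graphs.
arXiv:2510.12600.

\bibitem{harangi}
V.~Harangi.
Star decompositions and independent sets in random regular graphs.
arXiv:2503.09458.

\bibitem{harangi_orient}
V.~Harangi.
Star decompositions via orientations.
arXiv:2506.05194.

\bibitem{hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{VC}
V.~N. Vapnik and A.~Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their probabilities.
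\emph{Theory Probab. Appl.}, 16:264--280, 1971.

\bibitem{wormald}
N.~C. Wormald.
Models of random regular graphs.
In \emph{Surveys in Combinatorics, 1999}, London Math. Soc. Lecture Note Ser. 267, pages 239--298. Cambridge Univ. Press, 1999.

\end{thebibliography}

\end{document}
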